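\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\PIL}{\mathsf{FO}({\ind_{\mathrm{c}}})}
\newcommand{\FOPT}{\mathsf{FOPT}(\leq^{\delta}_{\mathrm{c}})}
\newcommand{\FOsum}{\mathsf{FO}_{\R_{\geq 0}}(\times,\mathrm{SUM})}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\SNP}{\mathsf{S}\text{-}\mathsf{NP}}
\newcommand{\HF}{\mathsf{HFEAS}}

\begin{document}

\begin{frontmatter}
\title{On probabilistic independence logic and closed problems over the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a property of probabilistic teams is definable in probabilistic independence logic if and only if it is topologically closed and belongs to constant-free $\NP$ over the reals. This follows from a preservation theorem for real arithmetic: a formula with a fixed quantifier prefix class that defines a closed set can be rewritten in polynomial time, within the same class, so that all inequalities are weak and all quantifiers range over $[0,1]$. The theorem also identifies every level of the compact polynomial hierarchy of Basu and Zell, proves a conjecture of Schaefer and \v{S}tefankovi\v{c}, and shows that feasibility of real quartic forms is complete for the closed problems in $\NP_\R$. Finally, assuming either of two hypotheses of Shub and Smale, we show that no closed problem is $\NP_\R$-hard under many-one reductions. This gives a conditional negative answer to the long-standing question of whether a compact $\NP_\R$-complete problem exists.
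\end{abstract}
\end{frontmatter}

\section{Introduction}

In this article we determine which properties of probabilistic teams are expressible in \emph{probabilistic independence logic} $\PIL$. They are exactly the properties that are preserved under limits and can be verified in polynomial time by a BSS-machine without real constants. The main step is a polynomial-time translation from formulas of real arithmetic that happen to define closed sets to formulas that are closed by their syntax. The translation also has consequences for real complexity theory.

In team semantics \cite{Hodges,Vaananen} an open formula defines a property of sets of assignments, and the basic question about a logic is which properties arise in this way. For the two central qualitative logics the answer is a complexity bound together with a closure condition. Apart from the treatment of the empty team, dependence logic defines the downward closed team properties in $\NP$ \cite{KV}, and independence logic defines all team properties in $\NP$ \cite{Galliani}.

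Probabilistic team semantics \cite{Durand} attaches real weights to the assignments. Hannula, Hirvonen and Kontinen \cite{HHK} introduced elementary logics for this setting, the strongest being $\FOPT$. They translated these into the metafinite logic $\FOsum$ and placed their data complexity in $\PT^0_\R$. These logics have a form of Boolean negation, and they are compared with other probabilistic logics in \cite{HHKMMV}.

For $\PIL$ the closest earlier work is by Hannula, Kontinen, Van den Bussche and Virtema \cite{HKBV}. They proved that the logic captures $\SNP^0_{[0,1]}$, a class defined by machines that guess numbers from $[0,1]$ and can only confirm weak inequalities. They separated this class from $\NP^0_\R$ by a topological argument based on closed sets. This leaves open whether closedness is the only obstacle to definability. The question is not trivial even for properties in $\PT^0_\R$. An algorithm for a closed set may test whether a number is zero and then divide by it, and the restricted machines can do neither.

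We prove that closedness is the only obstacle. Call a formula of real arithmetic \emph{compact} if its quantifiers range over $[0,1]$ and its matrix is a positive combination of weak inequalities. Our results are the following.
\begin{enumerate}
\item For each fixed $k$, every $\Sigma_k$- or $\Pi_k$-formula that defines a closed set can be translated in polynomial time into an equivalent compact formula of the same class (Theorem \ref{main}).
\item The class $\SNP_{[0,1]}$ consists of all closed problems in $\NP_\R$, and the same holds without machine constants. Hence $\PIL$ defines exactly the closed team properties in $\NP^0_\R$ (Theorems \ref{classes} and \ref{logic}).
\item Each level of the compact polynomial hierarchy of Basu and Zell \cite{BZ} consists of all closed subsets of spheres in the corresponding level of the real polynomial hierarchy. For sentences, the translation proves the conjecture of Schaefer and \v{S}tefankovi\v{c} on strict inequalities over closed intervals, which they established for the first two levels \cite{SS} (Corollaries \ref{hierarchy} and \ref{conjecture}).
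\item Deciding whether a real quartic form has a nontrivial zero is complete for the closed problems in $\NP_\R$, and so is model checking for a fixed formula of $\PIL$ (Theorem \ref{complete}). Basu and Zell record it as a long-standing question whether this problem, or any problem in compact $\NP_\R$, is $\NP_\R$-complete. We show that for many-one reductions the answer is negative if the $\tau$-conjecture holds or if factorials are ultimately hard to compute (Theorem \ref{nothard}).
\end{enumerate}
Only Theorem \ref{nothard} depends on an unproved hypothesis.

The classical finiteness theorem says that a closed semialgebraic set has a description by weak inequalities \cite[Section 2.7]{BCR}, but it gives no polynomial bound on the size. Polynomial bounds were known for preserving the truth of sentences. For example, bounded feasibility is $\exists\R$-complete, whereas the compendium \cite{SCM} notes the lack of a corresponding result for $\NP_\R$. For an existential sentence one replaces $p>0$ by $p\geq t$ with a single doubly exponentially small $t$. With free real variables no single $t$ works, as the formula $x=0\vee x>0$ shows. Replacing $>$ by $\geq$ is also unsound, since it adds the point $0$ to the closed set defined by $x=1\vee x^2(x-1)>0$. Our translation instead certifies a point by a short \emph{chain} of points of the set. The margin required at each point is a power of its distance from the previous point, so a margin may vanish only where the chain does not move.

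Several ingredients come from earlier work. Effective \L ojasiewicz inequalities go back to Solern\'o \cite{Solerno}, and bounds of this kind are combined with repeated squaring in \cite{JKM,SS}. Lemma \ref{scales}, which keeps the chains short, is a quantitative form of the fact that the rank of a valuation is bounded in terms of the transcendence degree. It is related to the use of fast-growing sequences in place of independent transcendentals \cite{BCSS,Koiran} and, in the linear case, to the decomposition of Frank and Tardos \cite{FT}. Theorem \ref{nothard} uses the generic path method and the elimination of constants \cite{BCSS,Cucker,ShubSmale}.

\section{Preliminaries}

We write $I=[0,1]$, and $\|\cdot\|$ is the maximum norm on $\R^n$. The \emph{norm} of a polynomial is the sum of the absolute values of its coefficients. For an integer $d\geq1$, a polynomial is \emph{$d$-bounded} if it has integer coefficients, degree at most $d$, and norm at most $2^d$.

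\subsection{Probabilistic team semantics and the logic $\PIL$}

Let $\mA$ be a finite relational structure with domain $A$, and let $D$ be a finite set of variables. A \emph{probabilistic team} is a function $\X\colon A^D\to\R_{\geq0}$. It is a \emph{distribution} if its values sum to $1$. For a tuple $\bar x$ of variables and an assignment $s$, let $\X_{\bar x}(s)$ be the total weight of the assignments that agree with $s$ on $\bar x$. The formulas of $\PIL$ are built from first-order literals $\lambda$ and atoms $\bar y\ind_{\bar x}\bar z$, with the following semantics.
\begin{itemize}
\item $\mA\models_\X\lambda$ iff every assignment of positive weight satisfies $\lambda$.
\item $\mA\models_\X\bar y\ind_{\bar x}\bar z$ iff $\X_{\bar x\bar y}(s)\X_{\bar x\bar z}(s)=\X_{\bar x}(s)\X_{\bar x\bar y\bar z}(s)$ for all $s$.
\item $\mA\models_\X\phi\wedge\psi$ iff $\mA\models_\X\phi$ and $\mA\models_\X\psi$.
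\item $\mA\models_\X\phi\vee\psi$ iff $\X$ is the sum of a team satisfying $\phi$ and a team satisfying $\psi$.
\item $\mA\models_\X\exists x\phi$ iff $\phi$ holds in some team obtained by dividing the weight of each $s$ among the assignments $s(a/x)$, $a\in A$.
\item $\mA\models_\X\forall x\phi$ iff $\phi$ holds in the team obtained by dividing these weights evenly.
\end{itemize}

A \emph{team property} is an isomorphism-closed class of pairs $(\mA,\X)$ over a fixed finite vocabulary and a fixed $D$, where $\X$ is a distribution. It is \emph{closed} if for each $\mA$ the distributions that have the property form a closed subset of $\R^{A^D}$. As in \cite{HKBV}, a pair is encoded by ordering $A$ and listing $|A|$ ones, the truth tables of the relations, and the weights. A property belongs to a complexity class if the set of all its encodings does.

\subsection{Real arithmetic}

\emph{Terms} are built from variables, $0$ and $1$ with $+,-,\times$. A term of length $\ell$ denotes an $\ell$-bounded polynomial. \emph{Formulas} of real arithmetic are in prenex form, with a matrix built by $\wedge$ and $\vee$ from atoms $p\leq0$ and $p<0$. Negations are pushed into the atoms, and an equation abbreviates two weak inequalities. A $\Sigma_k$-formula has $k$ alternating, possibly empty, blocks of quantifiers starting with $\exists$, and $\Pi_k$ is the dual class. A formula is \emph{bounded} if all its quantifiers range over $I$. It is \emph{compact} if it is bounded and has no strict atoms.

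We often substitute fractions with positive denominators for variables and then \emph{clear denominators}. This is done subterm by subterm with the usual rules for fractions. The denominator of a subterm is the product of the denominators at its leaves, so the length grows polynomially. Weak atoms remain weak.

For $L\geq2$, an \emph{$(\omega,L)$-formula} has at most $\omega$ blocks, at most $L$ variables, and only $2^L$-bounded polynomials. The number of its atoms is not restricted. We use the degree and bit-size bounds for quantifier elimination in the following form.

\begin{theorem}[{\cite[Theorem 14.16]{BPR}}]\label{qe}
For every $\omega$ there is an integer $a$ such that each $(\omega,L)$-formula is equivalent over $\R$ to a quantifier-free formula whose polynomials are $2^{L^a}$-bounded.
\end{theorem}

\subsection{Computation over the reals}

For BSS-machines and the classes $\PT_\R$, $\NP_\R=\Sigma_{\R,1}$, $\Sigma_{\R,k}$ and $\Pi_{\R,k}$, see \cite{BCSS}. The superscript $0$ means that the only machine constants are $0$ and $1$. Reductions are polynomial-time many-one reductions computed by BSS-machines, possibly with constants. A problem $\mathcal L\subseteq\bigcup_n\R^n$ is \emph{closed} if every $\mathcal L\cap\R^n$ is closed. A team property is closed iff the set of its encodings is.

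We use the real Cook--Levin theorem \cite{BCSS} in the following form. If $\mathcal L\in\Sigma_{\R,k}$, then a Turing machine computes, in time polynomial in $n$, a $\Sigma_k$-formula $\phi_n(\bar w,\bar x)$ such that $\phi_n(\bar c,\bar x)$ defines $\mathcal L\cap\R^n$. Here $\bar c$ is the fixed tuple of machine constants, which is empty in the constant-free case. The same holds for $\Pi_{\R,k}$. By writing out integer parts as terms, we may assume that the constants lie in $I$.

An \emph{S-BSS-machine} \cite{HKBV} is a BSS-machine without division in which each branch node has two thresholds $\epsilon_-<\epsilon_+$. It takes one branch if the tested number is at most $\epsilon_-$, takes the other if it is at least $\epsilon_+$, and rejects otherwise. The class $\SNP_{[0,1]}$ consists of the problems accepted in polynomial time by such machines with polynomially many guesses from $I$. In $\SNP^0_{[0,1]}$ all constants and thresholds are $0$ or $1$.

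\begin{theorem}[\cite{HKBV}]\label{hkbv}
A team property is definable in $\PIL$ iff it belongs to $\SNP^0_{[0,1]}$.
\end{theorem}

\section{Orders of magnitude in real arithmetic}

In this section we prove two estimates. The first is a standard inequality of \L ojasiewicz type. To treat definitions with and without real parameters together, we use the following convention. If there are no parameters, then \emph{for small $\varepsilon$} means for all $\varepsilon\in(0,1/2]$. Otherwise it means for all $\varepsilon\in(0,1/2]$ below some positive threshold, which may depend on the formula and on the values of the parameters.

\begin{lem}\label{growth}
For every $\omega$ there is an integer $b$ with the following property. Let $f\colon(0,1]\to(0,1]$ be nondecreasing, and suppose that its graph is defined by an $(\omega,L)$-formula, possibly with real parameters substituted for some variables. Let $K=2^{L^b}$. Then, for small $\varepsilon$, we have $f(r)>(\varepsilon r)^K$ for all $r\in(0,1]$.
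\end{lem}

\begin{proof}
Eliminate the quantifiers by Theorem \ref{qe}, obtaining $d$-bounded polynomials with $d=2^{L^a}$. Substitute the parameters, and discard the polynomials that become identically zero. Each point $(r,f(r))$ is a zero of one of the remaining polynomials $F(r,u)$, since otherwise the graph would contain an open set. As $f$ is positive, we may divide each $F$ by a power of $u$ and assume that $F(r,0)$ is not the zero polynomial.

Let $H$ be an upper bound for the norms of these polynomials, and let $h>0$ be a lower bound for the absolute values of their nonzero coefficients. Put $r_0=h/(2H)$. For $0<r\leq r_0$ and $u\in I$ we have
\[
|F(r,0)|\geq hr^d/2\qquad\text{and}\qquad|F(r,u)-F(r,0)|\leq Hu.
\]
Hence $f(r)\geq r_0r^d$ for $r\leq r_0$. For arbitrary $r\in(0,1]$, monotonicity gives $f(r)\geq f(r_0r)\geq r_0^{d+1}r^d$.

Choose $b$ so that $K>(d+1)^2$. The claim then holds whenever $\varepsilon^K<r_0^{d+1}$. Without parameters we can take $h=1$ and $H=2^d$. In that case $r_0^{d+1}=2^{-(d+1)^2}$, and every $\varepsilon\leq1/2$ qualifies.
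\end{proof}

The second estimate says that the values of bounded polynomials at one real point occupy only a few widely separated orders of magnitude. The values themselves can be arbitrarily small.

\begin{lem}\label{scales}
Let $\bar x\in\R^N$, and let $M>2((N+2)d)^{N+1}$ be an integer. There are no $d$-bounded polynomials $p_1,\dots,p_{N+2}$ whose absolute values $v_i=|p_i(\bar x)|$ satisfy
\[
v_1\leq1/2\qquad\text{and}\qquad0<v_{i+1}\leq v_i^M\quad(1\leq i\leq N+1).
\]
\end{lem}

\begin{proof}
Suppose that there are such polynomials, and let $m=N+2$. After changing signs we have $p_i(\bar x)=v_i$. By induction on $j$,
\[
v_j\leq v_1\prod_{i<j}v_i^{M-1}.
\]
List the $M^m$ products $v_1^{\alpha_1}\cdots v_m^{\alpha_m}$ with $0\leq\alpha_i<M$ in increasing order of $\sum_i\alpha_iM^{i-1}$. The ratio of a product to its predecessor is $v_j/\prod_{i<j}v_i^{M-1}$ for some $j$, and so it is at most $1/2$. Each product therefore exceeds the sum of all later ones, and the $2^{M^m}$ subset sums of the list are distinct.

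It follows that the subset sums of the polynomials $p_1^{\alpha_1}\cdots p_m^{\alpha_m}$ are $2^{M^m}$ distinct integer polynomials. They have degree less than $mdM$, so their monomials come from a set of size at most $(mdM)^N$. Their norms are at most $M^m2^{dm(M-1)}\leq2^{2dm(M-1)}$, so each coefficient has at most $2^{2mdM}$ possible values. Thus $M^{N+2}\leq2(mdM)^{N+1}$, which contradicts the choice of $M$.
\end{proof}

\section{Translation from closed sets to compact formulas}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{main}
Let $k\geq1$ and $\Gamma\in\{\Sigma_k,\Pi_k\}$. There is a polynomial-time algorithm that maps each $\Gamma$-formula $\phi(\bar w,\bar x)$ to a compact $\Gamma$-formula $\phi^*(\bar w,\bar x,e)$ with the following property. If $\bar c\in I^{|\bar w|}$ and $\phi(\bar c,\bar x)$ defines a closed set $S\subseteq\R^n$, then $\phi^*(\bar c,\bar x,\varepsilon)$ defines $S$ for small $\varepsilon$.

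In particular, a parameter-free formula $\phi(\bar x)$ that defines a closed set is equivalent to $\phi^*(\bar x,1/2)$.
\end{theorem}

Throughout the proof $k$ is fixed, and ``polynomial'' means bounded by a fixed polynomial in the length of $\phi$. Quantifier elimination is used only in the analysis. The algorithm never performs it.

\subsection{Reduction to the unit cube and a normal form}

We first reduce to the case where $\phi$ is bounded, $S$ is a closed subset of $I^n$, and equivalence is required only on $I^n$. If $S\subseteq\R^n$ is closed, then so is
\[
S^+=\bigl\{(u,\bar v)\in I^{n+1}\bigm| u=0\text{ or }\bigl((2v_1-1)/u,\dots,(2v_n-1)/u\bigr)\in S\bigr\}.
\]
Clearing denominators gives a $\Gamma$-formula for $S^+$. Conversely, suppose that a compact formula defines $S^+$ on $I^{n+1}$. Substitute $u=1/q$ and $v_i=(q+x_i)/(2q)$, where $q=1+\sum_ix_i^2$, and clear denominators. The result is a compact formula of the same class that defines $S$ on $\R^n$.

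To make a formula bounded, replace $\exists y\,\psi(y)$ and $\forall y\,\psi(y)$ by
\[
\exists a,b\in I\,\bigl(b>0\wedge\psi((2a-1)/b)\bigr)\qquad\text{and}\qquad\forall a,b\in I\,\bigl(b\leq0\vee\psi((2a-1)/b)\bigr).
\]
Then move the guards into the matrix and clear denominators. This completes the reduction, and in the rest of the section all variables range over $I$.

With a compact formula $\theta$ we associate a function $g_\theta$ of its free variables. It is obtained by replacing each atom $p\leq0$ by $p$, each $\wedge$ and $\forall$ by a maximum, and each $\vee$ and $\exists$ by a minimum. The function $g_\theta$ is continuous, and $\theta$ holds iff $g_\theta\leq0$. For a new variable $u$, let $\theta^{\geq u}$ be obtained from $\theta$ by exchanging $\wedge$ with $\vee$ and $\exists$ with $\forall$, and replacing each atom $p\leq0$ by $u-p\leq0$. This compact formula expresses $g_\theta\geq u$.

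Let $\theta(\bar v,t)$ be a compact $\Sigma_j$-formula, where $j\geq1$. For $l\geq1$ define
\[
\theta^{[l]}(\bar v,s):=\forall t\,u_1\dots u_l\Bigl(u_1\geq(st)^2\vee\bigvee_{i=2}^lu_i\geq u_{i-1}^2\vee\theta^{\geq u_l}(\bar v,t)\Bigr).
\]
In prenex form this is a compact $\Pi_j$-formula. If $t=0$, the first disjunct is true. If $st>0$, the values of $u_l$ in tuples that falsify the first $l$ disjuncts form the interval $[0,(st)^{2^l})$. Hence, for $s>0$,
\begin{equation}\label{power}
\theta^{[l]}(\bar v,s)\iff g_\theta(\bar v,t)\geq(st)^{2^l}\text{ for all }t\in(0,1].
\end{equation}

The next lemma moves all the non-compactness of a formula into one positive number $t$, which we call the \emph{margin}.

\begin{lem}\label{margin}
Let $j\geq1$ be fixed. From a bounded $\Sigma_j$-formula $\phi(\bar v)$ one can compute in polynomial time a compact $\Sigma_j$-formula $\theta(\bar v,t)$ such that $\phi(\bar v)$ holds iff $\theta(\bar v,t)$ holds for some $t\in(0,1]$.
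\end{lem}

\begin{proof}
We use induction on $j$. For $j=1$, replace every atom $p<0$ by $p+t\leq0$.

A bounded $\Sigma_{j+1}$-formula can be written as $\exists\bar y\,\neg\psi(\bar v,\bar y)$, where $\psi$ is a bounded $\Sigma_j$-formula. Let $\eta(\bar v,\bar y,t)$ be the compact formula for $\psi$ given by the induction hypothesis. Then $\neg\psi(\bar v,\bar y)$ holds iff $g_\eta(\bar v,\bar y,t)>0$ for all $t\in(0,1]$. When this is the case, the function
\[
f(r)=\min\bigl(\{1\}\cup\{g_\eta(\bar v,\bar y,t)\mid r\leq t\leq1\}\bigr)
\]
is positive and nondecreasing. Its graph is defined, with parameters $\bar v,\bar y$, by an $(\omega,L)$-formula in which $\omega$ depends only on $j$ and $L$ is polynomial. Lemma \ref{growth} gives a polynomial $l$, independent of the values of $\bar v$ and $\bar y$, such that $f(r)\geq(sr)^{2^l}$ for some $s\in(0,1]$ and all $r$. By \eqref{power}, $\neg\psi(\bar v,\bar y)$ therefore implies $\eta^{[l]}(\bar v,\bar y,s)$ for some $s\in(0,1]$. The converse is immediate from \eqref{power}. We take $\theta(\bar v,s):=\exists\bar y\,\eta^{[l]}(\bar v,\bar y,s)$.
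\end{proof}

\subsection{The universal case}

Let $\phi$ be a bounded $\Pi_k$-formula, and let $\theta(\bar w,\bar x,t)$ be given by Lemma \ref{margin} for $\neg\phi$. Then $\bar x\in S$ iff $g_\theta(\bar c,\bar x,t)>0$ for all $t\in(0,1]$. Since $S$ is compact, the nondecreasing function
\[
f(r)=\min\bigl(\{1\}\cup\{g_\theta(\bar c,\bar x,t)\mid\bar x\in S,\ r\leq t\leq1\}\bigr)
\]
is positive. Lemma \ref{growth} applies as before, and now the only parameters are $\bar c$. It gives a polynomial $l$ such that, for small $\varepsilon$, we have $g_\theta(\bar c,\bar x,t)\geq(\varepsilon t)^{2^l}$ for all $\bar x\in S$ and $t\in(0,1]$. By \eqref{power}, the formula $\phi^*:=\theta^{[l]}(\bar w,\bar x,e)$ is as required.

\subsection{The existential case}

Let $\phi$ be a bounded $\Sigma_k$-formula, and let $\theta(\bar w,\bar x,t)$ be given by Lemma \ref{margin}. Put $N=|\bar w|+n$. For a number $D=2^l$, with $l$ polynomial and specified below, define
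\begin{equation}\label{chain}
\begin{split}
\phi^*(\bar w,\bar x,e):={}&\exists\bar z_0\dots\bar z_{N+1}\,\exists t_0\dots t_{N+1}\,\exists s_1\dots s_{N+1}\\
&\Bigl(\bar z_{N+1}=\bar x\wedge t_0\geq e^D\wedge\bigwedge_{i=0}^{N+1}\theta(\bar w,\bar z_i,t_i)\wedge\bigwedge_{i=1}^{N+1}\bigl(\|\bar z_i-\bar z_{i-1}\|\leq2s_i\wedge t_i\geq s_i^D\bigr)\Bigr).
\end{split}
\end{equation}
Each $D$th power is written with $l$ further existential variables by repeated squaring. The bound variables in the copies of $\theta$ are renamed apart, and their corresponding blocks are merged. Thus $\phi^*$ is a compact $\Sigma_k$-formula that is computable in polynomial time. From now on we substitute $\bar c$ for $\bar w$ and omit it from the notation.

Suppose that $\phi^*(\bar x,\varepsilon)$ holds and $\varepsilon>0$. Then $t_0>0$, so $\bar z_0\in S$. For $i\geq1$, either $t_i>0$ and $\bar z_i\in S$, or $t_i=0$ and $\bar z_i=\bar z_{i-1}$. By induction $\bar x\in S$.

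It remains to show that, for small $\varepsilon$, every $\bar x\in S$ is the end of such a chain. We do this in four steps.

\paragraph{Step 1: a lower bound for the margin}
By Theorem \ref{qe}, $\theta$ is equivalent to a quantifier-free formula whose polynomials $F(\bar w,\bar x,t)$ are $d$-bounded, where $\log d$ is polynomial. Let $P$ consist of the constant $1$ and all coefficients of these polynomials, viewed as polynomials in $t$. This is a finite set of $d$-bounded polynomials in $N$ variables. For $\bar z\in I^n$ let
\[
\mu(\bar z)=\min\{|p(\bar z)|\mid p\in P,\ p(\bar z)\neq0\}.
\]
Suppose that $F(\bar z,t)$ is not identically zero in $t$. Its lowest nonzero coefficient has absolute value at least $\mu(\bar z)$, and the absolute values of all its coefficients sum to at most $2^d$. Hence it has no root in $(0,\mu(\bar z)/2^{d+1}]$. The truth value of $\theta(\bar z,t)$ is therefore constant on this interval, and we obtain:
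\begin{equation}\label{step1}
\text{if }\bar z\in S\text{, then }\theta(\bar z,t)\text{ holds for some }t\in[\mu(\bar z)/2^{d+1},1].
\end{equation}

\paragraph{Step 2: turning small values into zeros}
For $Q\subseteq P$, let $Z_Q$ be the set of points of $S$ at which all members of $Q$ vanish, and let
\[
f_Q(r)=\min\Bigl(\{1\}\cup\Bigl\{\max_{q\in Q}|q(\bar x)|\Bigm|\bar x\in S\text{ and }\|\bar x-\bar z\|\geq r\text{ for all }\bar z\in Z_Q\Bigr\}\Bigr).
\]
For $r>0$, the points $\bar x$ in this definition form a compact set disjoint from $Z_Q$. This is the only place in the existential case where we use that $S$ is closed. Thus $f_Q$ is positive and nondecreasing. Its graph is defined by an $(\omega,L)$-formula in which $\omega$ depends only on $k$ and $L$ is polynomial, uniformly in $Q$.

Apply Lemma \ref{growth} to the finitely many sets $Q$, and let $K$ be twice the resulting exponent. Then $\log K$ is polynomial. For small $\varepsilon$ and $0<\rho\leq\varepsilon$ we have $f_Q(\rho)>(\varepsilon\rho)^{K/2}\geq\rho^K$ for every $Q$. Fix such an $\varepsilon$. For all $Q\subseteq P$, $\bar x\in S$ and $0\leq\rho\leq\varepsilon$ we obtain:
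\begin{equation}\label{step2}
\text{if }|q(\bar x)|\leq\rho^K\text{ for all }q\in Q\text{, then }\|\bar x-\bar z\|\leq\rho\text{ for some }\bar z\in Z_Q.
\end{equation}
For $\rho=0$ this holds with $\bar z=\bar x$.

\paragraph{Step 3: grouping the values}
Choose an integer $M$, with $\log M$ polynomial, such that
\[
M>2((N+2)d)^{N+1}\qquad\text{and}\qquad M\geq(2d+2)K.
\]
Fix $\bar x\in S$. List the set
\[
W=\{\varepsilon\}\cup\{|p(\bar x)|\mid p\in P,\ 0<|p(\bar x)|<\varepsilon\}
\]
in decreasing order, and cut the list between consecutive elements $v>v'$ whenever $v'<v^M$. Let $B_0,\dots,B_r$ be the resulting groups. Let $a_i$ be the largest and $b_i$ the smallest element of $B_i$, and put $a_{r+1}=0$. Then $a_0=\varepsilon$, and $a_{i+1}<b_i^M$ for $0\leq i\leq r$. We claim that
\begin{equation}\label{step3}
r\leq N+1\qquad\text{and}\qquad b_i\geq a_i^{M^{2N+2}}\quad(0\leq i\leq r).
\end{equation}
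The first inequality follows from Lemma \ref{scales}, applied at the point $(\bar c,\bar x)$ to the values $a_1,\dots,a_r$.

Suppose that the second inequality fails for $i$, and let $0\leq j\leq2N+2$. The smallest $v\in B_i$ with $v\geq a_i^{M^j}$ is followed by another element $v_j$ of $B_i$, and $v_j\geq v^M$. Hence
\[
a_i^{M^{j+1}}\leq v_j<a_i^{M^j}.
\]
The $N+2$ numbers $v_0,v_2,\dots,v_{2N+2}$ are smaller than $\varepsilon$, so they are absolute values of members of $P$ at $\bar x$. They satisfy $v_{j+2}<v_j^M$, which contradicts Lemma \ref{scales}. This proves \eqref{step3}.

\paragraph{Step 4: the chain}
For $0\leq i\leq r$, put
\[
Q_i=\{p\in P\mid|p(\bar x)|\leq a_{i+1}\}\qquad\text{and}\qquad\rho_i=a_{i+1}^{1/K}.
\]
Since $b_i\leq\varepsilon\leq1/2$, we have $\rho_i\leq b_i^{2d+2}\leq b_i/2^{2d+1}\leq\varepsilon$. By \eqref{step2} there is $\bar z_i\in Z_{Q_i}$ with $\|\bar x-\bar z_i\|\leq\rho_i$. In particular, $\bar z_r=\bar x$.

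Let $p\in P\setminus Q_i$. Then $|p(\bar x)|\geq b_i$. On the unit cube a $d$-bounded polynomial has Lipschitz constant at most $d2^d\leq4^d$, and so
\[
|p(\bar z_i)|\geq b_i-4^d\rho_i\geq b_i/2.
\]
The members of $Q_i$ vanish at $\bar z_i$. Hence $\mu(\bar z_i)\geq b_i/2$. By \eqref{step1} and \eqref{step3}, $\theta(\bar z_i,t_i)$ holds for some $t_i\in I$ with
\[
t_i\geq b_i/2^{d+2}\geq b_i^{d+3}\geq a_i^E,\qquad\text{where }E=(d+3)M^{2N+2}.
\]

As $\log(KE)$ is polynomial, we can choose a polynomial $l$ with $D=2^l\geq KE$. Then $t_0\geq\varepsilon^D$. For $1\leq i\leq r$, let $s_i=\rho_{i-1}=a_i^{1/K}$. We have
\[
\|\bar z_i-\bar z_{i-1}\|\leq\rho_i+\rho_{i-1}\leq2s_i\qquad\text{and}\qquad s_i^D\leq a_i^E\leq t_i.
\]
For $r<i\leq N+1$, put $\bar z_i=\bar x$, $t_i=t_r$ and $s_i=0$. These values satisfy \eqref{chain}, so $\phi^*(\bar x,\varepsilon)$ holds. This completes the proof of Theorem \ref{main}.\qed

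\section{The expressive power of $\PIL$}

In this section we apply Theorem \ref{main} to complexity classes and to logics.

\subsection{Closed problems in the real polynomial hierarchy}

When there are machine constants, the admissible values of $\varepsilon$ may decrease arbitrarily fast with the input length. Two further constants suffice to produce such values.

\begin{lem}\label{small}
Let $(\eta_n)$ be any sequence of positive reals. There are $\gamma_0,\gamma_1\in I$ and numbers $\varepsilon_n\in(0,\eta_n]$ with the following properties. A BSS-machine with constants $\gamma_0,\gamma_1$ computes $\varepsilon_n$ in time polynomial in $n$. Moreover, $\varepsilon_n$ is the only solution of a compact $\Sigma_1$-formula with parameters $\gamma_0,\gamma_1$ that is computable in time polynomial in $n$.
\end{lem}

\begin{proof}
Choose integers $1=m_1<m_2<\cdots$ such that $3^{m_j-m_{j+1}}\leq\eta_n$ for all $n<m_j$. For $r\in\{0,1\}$, let
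\[
u_{r,n}=3^n\sum_{\substack{j\equiv r\ (\mathrm{mod}\ 2)\\m_j>n}}3^{-m_j}\in(0,1/2].
\]
Put $\gamma_r=u_{r,0}$ and $\varepsilon_n=u_{0,n}u_{1,n}$. Of the two numbers $3u_{r,n}$ and $3u_{r,n}-1$, exactly one lies in $I$, and it equals $u_{r,n+1}$. This gives both the algorithm and the formula. If $j$ is least with $m_j>n$, then one of the two sums starts at the index $j+1$. Hence $\varepsilon_n\leq\frac32\cdot3^{n-m_{j+1}}\leq3^{m_j-m_{j+1}}\leq\eta_n$.
\end{proof}

\begin{theorem}\label{classes}
The following are equivalent for a problem $\mathcal L$.
\begin{itemize}
\item[(i)] $\mathcal L$ is closed and belongs to $\NP_\R$.
\item[(ii)] The sets $\mathcal L\cap\R^n$ are defined, with a fixed tuple of parameters, by compact $\Sigma_1$-formulas computable in time polynomial in $n$.
\item[(iii)] $\mathcal L$ belongs to $\SNP_{[0,1]}$.
\end{itemize}
The same holds for $\NP^0_\R$, formulas without parameters, and $\SNP^0_{[0,1]}$.
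\end{theorem}

\begin{proof}
Assume (i), and apply Theorem \ref{main} to the Cook--Levin formulas $\phi_n$. In the constant-free case, substitute $1/2$ for $e$. Otherwise choose $\eta_n>0$ such that $\phi_n^*(\bar c,\bar x,\varepsilon)$ defines $\mathcal L\cap\R^n$ whenever $0<\varepsilon\leq\eta_n$. Quantify $e$ existentially and add the formula from Lemma \ref{small}. This gives (ii).

Assume (ii). An S-BSS-machine can branch on bits, so it can compute the formula. It guesses the values of the quantified variables and one bit for each atom. A guess from $I$ is confirmed to be a bit by a branch with thresholds $0$ and $1$. The machine checks that the atoms marked by the bits suffice to make the matrix true. For each marked atom $p\leq0$, it evaluates $p$, branches on the value with thresholds $0$ and $1$, and continues only on the lower branch. This gives (iii).

The implication from (iii) to (i) is the topological observation of \cite{HKBV}. For each input length there are finitely many accepting paths within the time bound. Each is described by weak polynomial inequalities in the input and the guesses. The projection of a closed set along a compact cube is closed.
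\end{proof}

Basu and Zell \cite{BZ} define the compact classes $\Sigma^c_{\R,k}$ and $\Pi^c_{\R,k}$ by requiring that the input and each quantified block range over unit spheres, and that the matrix define a closed set in $\PT_\R$.

\begin{cor}\label{hierarchy}
Let $k\geq1$. A sequence of subsets of unit spheres belongs to $\Sigma^c_{\R,k}$ iff it belongs to $\Sigma_{\R,k}$ and its members are closed. The same holds for $\Pi^c_{\R,k}$ and $\Pi_{\R,k}$.
\end{cor}

\begin{proof}
Quantification over a compact space preserves closedness, which gives one direction. For the other, apply Theorem \ref{main} and let the algorithm for the matrix compute $\varepsilon_n$ by Lemma \ref{small}. Replace a block $\bar y\in I^m$ by a point $(u_0,\dots,u_m)$ of the unit sphere, using the continuous surjection given by $y_i=\min(1,mu_i^2)$. The new matrix is closed and in $\PT_\R$.
\end{proof}

The following statement about Turing machines is the conjecture $\Sigma_k\R=\mathrm{bc}\text{-}\Sigma_k^{<}\R$ from the revised version of \cite{SS}.

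\begin{cor}\label{conjecture}
For every $k\geq1$, truth of $\Sigma_k$-sentences over $\R$ reduces in polynomial time to truth of negation-free $\Sigma_k$-sentences in which all quantifiers range over $[-1,1]$ and all inequalities are strict.
\end{cor}

\begin{proof}
Both subsets of $\R^0$ are closed. Given $\phi$, Theorem \ref{main} therefore yields a compact $\Pi_k$-sentence equivalent to $\neg\phi$. Negate it, substitute $(1+y)/2$ for each variable $y$, and clear denominators.
\end{proof}

\subsection{Closed team properties}

Combining Theorems \ref{hkbv} and \ref{classes}, we obtain the characterization of probabilistic independence logic.

\begin{theorem}\label{logic}
A team property is definable in $\PIL$ if and only if it is closed and belongs to $\NP^0_\R$.
\end{theorem}

Thus $\PIL$ is the strongest logic that has data complexity in $\NP^0_\R$ and whose formulas are preserved under limits. In particular, it already defines every closed notion of quantitative dependence that can be verified in $\NP^0_\R$.

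The theorem also settles which formulas of the elementary logics of \cite{HHK} can be translated into $\PIL$. In the next corollary, a sentence over metafinite structures refers to the team through a weight function, and $\mathsf{ESO}_\R$ is the existential second-order logic of \cite{GM} with constants $0$ and $1$.

\begin{cor}
Let $\phi$ be a formula of $\FOPT$, or a sentence of $\FOsum$ or $\mathsf{ESO}_\R$. Then $\phi$ is equivalent over distributions to a formula of $\PIL$ iff the team property defined by $\phi$ is closed.
\end{cor}

\begin{proof}
The property belongs to $\PT^0_\R$ in the first two cases \cite{HHK}, and to $\NP^0_\R$ in the third \cite{GM,HKBV}. Apply Theorem \ref{logic}.
\end{proof}

\section{The data complexity of $\PIL$}

In this section we identify a complete problem for the closed part of $\NP_\R$. We then show that, under the hypotheses of Shub and Smale, it is not complete for $\NP_\R$.

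\subsection{A complete problem}

Let $\HF$ be the problem of deciding whether a homogeneous real polynomial of degree four, given by its coefficients, vanishes at some nonzero real point. It belongs to $\NP^0_\R$, and it is closed because the unit sphere is compact.

\begin{theorem}\label{complete}
Every closed problem in $\NP_\R$ reduces to $\HF$. Moreover, there is a formula of $\PIL$ to whose model checking problem every closed problem in $\NP_\R$ reduces.
\end{theorem}

\begin{proof}
Take the formulas of Theorem \ref{classes}(ii), and add the bounds on the quantified variables to the matrix. Replace each atom $p\leq0$ by the term $(p+s^2)^2$ with a new variable $s$, each $\wedge$ by $+$, and each $\vee$ by $\times$. The input $\bar x$ is accepted iff the resulting nonnegative term has a real zero. In that case there is a zero with $s^2\leq|p|$ for every atom.

Introducing a variable for each subterm gives a system of equations of degree at most two in variables $v_1,\dots,v_m$. If the system is solvable, it has a solution with $\sum_iv_i^2\leq B$, where $B$ is a power of $2+\|\bar x\|$ with polynomial exponent. Homogenize the equations to degree two with a variable $v_0$, and add the equation
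\[
v_1^2+\dots+v_m^2+v_{m+1}^2=Bv_0^2.
\]
Every nonzero real solution now has $v_0\neq0$. The sum of the squares of these quadratic forms is the required instance of $\HF$.

For the second claim, consider structures with a unary relation $R$, and teams over variables $x_0,\dots,x_4$. Associate with $(\mA,\X)$ the form
\[
\sum_s\pm\X(s)\,Y_{s(x_1)}Y_{s(x_2)}Y_{s(x_3)}Y_{s(x_4)}
\]
in the unknowns $(Y_a)_{a\in A}$, where the sign is positive iff $s(x_0)\in R$. The pairs whose form has a nontrivial real zero constitute a closed team property in $\NP^0_\R$. It is definable by Theorem \ref{logic}. Up to a positive factor, every quartic form in at least two unknowns arises from such a pair, which can be computed in polynomial time.
\end{proof}

\subsection{Closed problems are not $\NP_\R$-hard}

For an integer polynomial $f$, let $\tau(f)$ be the least number of additions, subtractions and multiplications needed to compute $f$ from $1$ and the variables. Shub and Smale \cite{ShubSmale} proposed the following two hypotheses and showed that each implies $\PT_{\mathbb C}\neq\NP_{\mathbb C}$.
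\begin{itemize}
\item \emph{The $\tau$-conjecture}: the number of integer roots of a nonzero $f\in\Z[y]$ is bounded by a polynomial in $\tau(f)$.
\item \emph{Factorials are ultimately hard}: there are no nonzero integers $m_k$ such that $\tau(m_k\cdot k!)$ is bounded by a polynomial in $\log k$.
\end{itemize}
An unconditional proof of the conclusion of the next theorem would show that $\PT_\R\neq\NP_\R$, since otherwise every nontrivial problem is $\NP_\R$-hard.

\begin{theorem}\label{nothard}
If the $\tau$-conjecture holds, or if factorials are ultimately hard, then no closed problem is $\NP_\R$-hard under many-one reductions. In particular, this applies to $\HF$, to every problem in $\Sigma^c_{\R,1}$, and to the model checking problem of every formula of $\PIL$.
\end{theorem}

\begin{proof}
Let $U$ consist of the tuples $(x_1,\dots,x_n,y)$ such that all $x_i$ are positive and $y<\sum_i\sqrt{x_i}$. Clearly $U\in\NP_\R$. Suppose that a machine with constants $\bar c$ reduces $U$ to a closed problem $\mathcal L$. We first construct nonzero polynomials $G_n\in\Z[a_1,\dots,a_n,y]$ such that $\tau(G_n)$ is polynomial in $n$ and
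\begin{equation}\label{vanish}
G_n(\bar a,\pm a_1\pm\dots\pm a_n)=0\quad\text{identically, for every choice of signs.}
\end{equation}

Choose positive reals $\alpha_1,\dots,\alpha_n$ that are algebraically independent over $\Q(\bar c)$, and let $\xi=(\alpha_1^2,\dots,\alpha_n^2,\sum_i\alpha_i)$. This point is not in $U$, but it is a limit of points of $U$. Follow the computation on $\xi$, keeping numerators and denominators separately. Each branch then tests the sign of a polynomial in $\bar x,y$ that is computed from $1$, $\bar c$ and the variables by polynomially many ring operations. We may assume that the path determines the length of the output.

Suppose that every tested polynomial is identically zero or is nonzero at $\xi$. Then all inputs near $\xi$ follow the same path, and the reduction is continuous at $\xi$. Since $\mathcal L$ is closed, $\xi$ is mapped into $\mathcal L$, which is impossible. Hence some tested polynomial $T\neq0$ vanishes at $\xi$. Let $G(\bar a,y)=T(a_1^2,\dots,a_n^2,y)$. This polynomial is nonzero. By algebraic independence, $G(\bar a,\sum_ia_i)$ is identically zero. As $G$ is even in each $a_i$, it satisfies \eqref{vanish}.

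We next remove the constants. Write $\Q(\bar c)=\Q(\bar t)(\beta)$, where $\bar t$ is a transcendence basis and the minimal polynomial of $\beta$ is monic of degree $\delta$ with coefficients in $\Z[\bar t]$. Choose a nonzero $h\in\Z[\bar t]$ with $hc_i\in\Z[\bar t][\beta]$ for all $i$. Keeping numerators and denominators separately once more, we compute $h^jG$, for some $j$, from $1$, $\bar t$, $\beta$ and the variables. Represent every intermediate result by its coordinates in the basis $1,\beta,\dots,\beta^{\delta-1}$. These coordinates lie in $\Z[\bar t,\bar a,y]$, and the simulation costs a constant factor. Every coordinate of $h^jG$ satisfies \eqref{vanish}, and at least one is nonzero. Its degree is at most $2^{n^{O(1)}}$, so it remains nonzero when suitable integers with $n^{O(1)}$ bits are substituted for $\bar t$. The result is $G_n$.

By the same degree argument there is an integer tuple $\bar a$ with $n^{O(1)}$ bits such that $G_n(\bar a,y)$ is a nonzero polynomial in $y$ and the $2^n$ signed sums of $\bar a$ are distinct. This polynomial has at least $2^n$ integer roots, so the $\tau$-conjecture fails.

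Finally, let $k\geq2$ and $n=\lceil2\log_2k\rceil+2$. Let $p\leq k$ be an odd prime. If $\bar a$ and $y$ are independent and uniform modulo $p$, then the $2^n$ residues $y\pm a_1\pm\dots\pm a_n$ are uniform and pairwise independent. By Chebyshev's inequality, the probability that none of them is zero is at most $p/2^n$. Now choose $\bar a$ and $y$ independently and uniformly from $\{1,\dots,B\}$. Their joint distribution modulo $p$ is within total variation distance $(n+1)p/B$ of the uniform one. By \eqref{vanish} and the Schwartz--Zippel lemma, the probability that $G_n(\bar a,y)$ is zero, or that some odd prime $p\leq k$ fails to divide it, is at most
\[
\frac{\deg G_n}{B}+\frac{k^2}{2^n}+\frac{(n+1)k^2}{B}.
\]
This is less than $1$ for some $B=2^{n^{O(1)}}$. For a suitable choice of $\bar a$ and $y$, the nonzero integer $2G_n(\bar a,y)$ is therefore divisible by every prime up to $k$. No prime divides $k!$ more than $k$ times, so $\lceil\log_2k\rceil$ squarings give a nonzero multiple of $k!$. The total number of operations is polynomial in $\log k$, and the second hypothesis fails as well.
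\end{proof}

\section{Conclusion}

We have shown that closedness can be made syntactic at polynomial cost on every level of the real polynomial hierarchy. As a consequence, probabilistic independence logic defines exactly the closed team properties in $\NP^0_\R$. Preservation under limits thus plays the role for this logic that downward closure plays for dependence logic. Its data complexity is that of homogeneous quartic feasibility. Under either hypothesis of Shub and Smale, that problem is not $\NP_\R$-complete for many-one reductions.

We end with three questions that our methods do not answer:
\begin{itemize}
\item Is $\HF$ hard for $\NP_\R$ under Turing reductions?
\item Does the topological closure of every problem in $\NP_\R$ belong to $\NP_\R$? By Theorem \ref{classes} it would then belong to $\SNP_{[0,1]}$. This is related to the elimination of the infinitesimal quantifier of B\"urgisser and Cucker \cite{BC}.
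\item Is there a similar characterization for the logic with entropy atoms \cite{HHKMMV}, where polynomial \L ojasiewicz inequalities are not available?
\end{itemize}

\end{document}
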